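\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\dabs}{\op{D}^{\op{abs}}}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
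\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\wt}{\op{wt}}
\newcommand{\vol}{\op{vol}}
\newcommand{\Cone}{\op{Cone}}
\newcommand{\Kos}{\op{Kos}}
\newcommand{\RInd}{\op{RInd}}

\title[Exceptional Complements to Kuznetsov Categories]{Exceptional Complements to Kuznetsov Categories of Gauged Linear Sigma Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study gauged linear sigma models of ample complete intersections with an arbitrary connected reductive gauge group, where ampleness is tested on the maximal torus. We prove that the derived category of the complete intersection, the Kuznetsov category and the anti-Kuznetsov category are the complements of explicit exceptional collections in a single category. We show that the Kuznetsov category need not embed in the derived category when the group is non-abelian. For toric varieties, we extend the decompositions of Favero--Kaplan--Kelly beyond ample divisors and compute the lengths of their exceptional collections.
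\end{abstract}

\maketitle

\section{Introduction}

Orlov's theorem \cite{Orlov} says that the derived category of a projective hypersurface and the category of graded matrix factorizations of its equation differ by exceptional objects. The two categories are phases of one gauged linear sigma model (GLSM), and the theorem can be proved by varying a GIT quotient \cite{Segal, DHL, VGIT}.

Favero, Kaplan and Kelly \cite{FKK} recently attached a \newterm{Kuznetsov category} $\cK$ and an \newterm{anti-Kuznetsov category} $-\cK$ to every GLSM. These are the phases at the canonical and the anticanonical character. Their main theorem \cite[Theorem 1.1]{FKK} concerns a complete intersection $Z$ of ample divisors in a smooth projective toric variety or Deligne--Mumford stack. It gives decompositions
\begin{align}
\dbcoh{Z} &= \langle \cK, E_1,\dots,E_t\rangle, \label{eq: kuz}\\
-\cK &= \langle \dbcoh{Z}, E_1,\dots,E_s\rangle \label{eq: antikuz}
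\end{align}
in which the $E_i$ are exceptional. Their definitions allow any reductive gauge group, but this theorem requires an abelian one. They show by example that ample cannot simply be replaced by nef, and they leave open whether $t$ and $s$ depend on the choices in the proof \cite[Example 3.7, Remark 3.6]{FKK}.

In this paper, we address the gauge group, the ampleness hypothesis and the lengths. Let $V$ and $W$ be representations of a connected reductive group $G$ with maximal torus $T$, and let $\theta$ be a character of $G$. We call $(V,W,\theta)$ an \newterm{ample triple} if the GIT quotients of $V$ by $T$ are projective and one chamber for $T$ contains $\theta$ and all weights of $W$ in its interior. When $G$ is a torus, this is the hypothesis of \cite{FKK}. It also covers all complete intersections of ample divisors in Grassmannians and flag varieties of type A, as well as non-split bundles and quiver moduli (Example~\ref{ex: triples}). Write $\cD$ for the category of factorizations of the GLSM before any unstable point is removed, and $\cD_\tau$ for the phase at a character $\tau$.

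\begin{theorem}[=Theorem~\ref{thm: reductive} and Corollary~\ref{cor: three}]\label{thm: intro reductive}
Let $(V,W,\theta)$ be an ample triple for a connected reductive group $G$. Let $Z\subseteq[V_\theta/G]$ be cut out by a regular section given by an equivariant map $V\to W$. For every character $\tau\neq0$, the kernel of the restriction $\cD\to\cD_\tau$ has a full exceptional collection, with one member for each irreducible representation of $G$. Moreover, there are semiorthogonal decompositions
\[
\cD=\langle \cE_1,\dbcoh{Z},\cE_2\rangle=\langle \cE_3,\cK,\cE_4\rangle=\langle \cE_5,-\cK,\cE_6\rangle
\]
in which every $\cE_i$ is generated by a countable exceptional collection.
\end{theorem}

We assume no quasi-symmetry, and the phases $\pm\cK$ may have stabilizers of positive dimension. At this level of generality the passage from \eqref{eq: kuz} to a statement with infinite collections is forced.

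\begin{proposition}[=Proposition~\ref{prop: failure}]\label{prop: intro failure}
Let $Z$ be a Fano complete intersection of $r\ge1$ ample divisors in $\op{Gr}(k,n)$, where $2\le k\le n-2$. The Kuznetsov category of the standard $\op{GL}_k$-model has no classical generator. In particular, it is not a semiorthogonal component of $\dbcoh{Z}$.
\end{proposition}

The window theorems of Halpern-Leistner \cite{DHL} and Ballard--Favero--Katzarkov \cite{VGIT} also embed $\cD_\tau$ in $\cD$. There the complement is built from linear GIT quotients by Levi subgroups of $G$. For a torus, projective quotients of this kind have full exceptional collections by Kawamata's theorem \cite{Kawamata}, and this is what \cite{FKK} uses. The non-abelian analogue of Kawamata's theorem is a much harder problem; see \cite{HLK} for groups of rank two. We avoid it by not using the Kempf--Ness stratification. Our exceptional objects come from the complexes of \v{S}penko and Van den Bergh \cite{SvdB17}. Decompositions built from such complexes appear in \cite{SvdB21} and, for quasi-symmetric stacks, in work of Bu--P\u{a}durariu--Toda \cite{BPT}, where the pieces are ordered by a positive definite quadratic form. The new ingredient here is an ordering by a function whose level sets are paraboloids with axis $\tau$. With this choice every piece lies on the $\tau$-unstable locus, and what is left over is exactly $\cD_\tau$.

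For toric varieties we strengthen \eqref{eq: kuz} and \eqref{eq: antikuz} themselves. Below, $\vol(\tau)$ is an explicit sum of lattice indices (Definition~\ref{def: vol}).

\begin{theorem}[=Theorem~\ref{thm: toric}]\label{thm: intro toric}
Let $Z$ be a complete intersection of nef divisors $D_1,\dots,D_r$ in a smooth projective toric variety (or Deligne--Mumford stack) $X$. Let $\theta$ be a generic ample class and put $K=K_X+\sum D_i$.
\begin{enumerate}
\item If every $D_i$ is positive on every curve $C\subseteq X$ with $K\cdot C<0$, then \eqref{eq: kuz} holds with $t=\vol(\theta)-\vol(\theta_{K+\epsilon})$.
\item If every $D_i$ is positive on every curve $C\subseteq X$ with $K\cdot C>0$, then \eqref{eq: antikuz} holds with $s=\vol(\theta_{-K-\epsilon})-\vol(\theta)$.
\end{enumerate}
\end{theorem}

Ample divisors satisfy both hypotheses, so this contains \cite[Theorem 1.1]{FKK}, and the formulas confirm the expectation of \cite[Remark 3.6]{FKK}. The hypotheses are exactly the conditions for all the wall-crossings to have proper centers (Proposition~\ref{prop: criterion}). For zero superpotential, the independence of the multiplicities from the path is due to Kite--Segal \cite{KS}, and Horja--Katzarkov \cite{HK} computed them by counting ranks in $K$-theory.

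We leave two questions open. We do not decide whether \eqref{eq: kuz} holds for a non-abelian group when the Kuznetsov phase has finite stabilizers. We also do not know whether ampleness on $[V_\theta/G]$ alone suffices in Theorem~\ref{thm: intro reductive}.

\section{Phases of GLSMs}\label{sec: phases}

In this section, we fix notation and recall the results we use. We work over $\C$ and write characters additively. In a decomposition $\langle\mathcal A,\mathcal B\rangle$ we have $\Hom(\mathcal B,\mathcal A)=0$. An exceptional collection may be indexed by any totally ordered set, and it is \newterm{full} if it generates under shifts and cones.

Let $V$ and $W$ be representations of a reductive group $G$, and let $f:V\to W$ be an equivariant polynomial map. Put
\[
U:=V\oplus W^\vee,\qquad w(v,p):=\langle p,f(v)\rangle,\qquad \Gamma:=G\times\gm,
\]
where $\gm$ dilates $W^\vee$. A point is \newterm{$\tau$-semistable}, for $\tau\in\widehat G_\Q$, if some polynomial $\phi$ with $\phi(gu)=(m\tau)(g)\phi(u)$ and $m>0$ does not vanish there. These points form an open set $U_\tau$. For a cocharacter $\lambda$, we write $U^\lambda$ and $U^{\lambda\ge0}$ for the sums of the weight spaces of zero and of non-negative $\lambda$-weight. By the Hilbert--Mumford criterion, the unstable locus is the union of the $U^{\lambda\ge0}$ with $\langle\lambda,\tau\rangle<0$. If $G$ is abelian, a point is $\tau$-semistable exactly when $\tau$ lies in the cone spanned by the weights of its non-zero coordinates.

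\begin{definition}[cf.\ {\cite[Definition 2.7]{FKK}}]
The \newterm{phase} at $\tau$ is $\cD_\tau:=\dabs(U_\tau,\Gamma,w)$, and $\cD:=\dabs(U,\Gamma,w)$. Let $\theta_K:=-\det U$. A \newterm{Kuznetsov category} $\cK$ is the phase at a general character $\theta_{K+\epsilon}$ close to $\theta_K$. An \newterm{anti-Kuznetsov category} $-\cK$ is the phase at a general character $\theta_{-K-\epsilon}$ close to $-\theta_K$.
\end{definition}

The link with geometry is the following theorem of Isik, Shipman and Hirano.

\begin{theorem}[{\cite[Proposition 4.8]{Hirano}}]\label{thm: ISH}
Suppose that $U_\theta=V_\theta\times W^\vee$ and that $f$ is a regular section over $V_\theta$, with zero locus $Z\subseteq[V_\theta/G]$. Then $\cD_\theta\cong\dbcoh{Z}$.
\end{theorem}

We will compute in $\cD$ directly. Grade $R:=\C[U]$ by giving the coordinates on $V$ degree $0$ and those on $W^\vee$ degree $2$. An object of $\cD$ is a finitely generated graded $G$-equivariant $R$-module with an endomorphism $d$ of degree one such that $d^2=w$. We use the following standard facts; see \cite[Section 3]{BFK14}.
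\begin{itemize}
\item Every object is isomorphic to one whose underlying module is projective.
\item The complex $\Hom_R(E,F)^G$ computes $\Hom^*(E,F)$ if the module $E$ is projective. It also does so after $F$ is replaced by an isomorphic quasi-coherent factorization whose underlying module is injective.
\item Morphisms in $\cD_\tau$ between locally free factorizations are computed by the \v{C}ech complex of an invariant affine cover.
\end{itemize}
Finally, a bounded complex $M$ of finitely generated $\Gamma$-equivariant $R/(w)$-modules has a totalization $[M]\in\cD$.

\section{Kuznetsov Categories for complete intersections in GIT quotients}\label{sec: reductive}

Let $G$ be connected and reductive, with a maximal torus $T$ contained in a Borel subgroup $B$. We take the roots of $B$ to be negative, and write $\rho$ for half the sum of the positive roots. For a dominant weight $\chi$, let $\Sigma^\chi$ be the irreducible representation with highest weight $\chi$. Let $\beta_1,\dots,\beta_n$ be the weights of $U$, so that the coordinate functions have weights $-\beta_i$. We identify weights and cocharacters by a rational Weyl-invariant inner product $\langle\ ,\ \rangle$.

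\begin{definition}\label{def: ample triple}
Let $\theta\in\widehat G$. We say $(V,W,\theta)$ is an \newterm{ample triple} if $\C[V]^T=\C$ and if $\theta$ and all weights of $W$ lie in the interior of one chamber of the GKZ fan of $T$ acting on $V$.
\end{definition}

Recall that the interior of a chamber is a convex cone on which the $T$-semistable locus is constant and consists of stable points \cite[Chapter 14]{CLS}.

\begin{example}\label{ex: triples}
Take $n=k_0>k_1>\dots>k_l$, $G=\prod_{j\ge1}\op{GL}_{k_j}$ and $V=\bigoplus_j\Hom(\C^{k_{j-1}},\C^{k_j})$. The quotient at $\theta=\sum_j\det_j$ is a partial flag variety. The characters of $T$ with all coordinates positive lie in the interior of one chamber. Hence any $W$ whose weights have positive coordinates gives an ample triple. In particular, any sum of ample line bundles does.

Next, take an acyclic quiver, a dimension vector $d$, and a stability parameter with $\theta(d)=0$ and $\theta(d')\ne0$ for all $0<d'<d$. Any sum of characters having the same signs as $\theta$ on these $d'$ gives an ample triple.
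\end{example}

For the rest of this section, $(V,W,\theta)$ is an ample triple. The second part of the next lemma plays the role of \cite[Proposition 3.3, Lemma 3.4]{FKK}.

\begin{lemma}\label{lem: ample}
\begin{enumerate}
\item The stack $[V_\theta/G]$ is smooth and Deligne--Mumford with projective coarse space, and $U_\theta=V_\theta\times W^\vee$.
\item Let $\lambda\neq0$ be a rational cocharacter of $T$ with centralizer $L$. Some rational central cocharacter $\nu$ of $L$ is positive on all weights of $U^\lambda$. Moreover, $w$ vanishes on $U^{\lambda\ge0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a non-negative combination of weights of $W$ to $\theta$ keeps it in the open chamber. So $(v,p)$ is $\theta$-semistable for $T$ if and only if $v$ is. A point is (semi)stable for $G$ exactly when all its translates are (semi)stable for $T$. This gives (1).

For (2), suppose that the weights of $U^\lambda$ satisfy a non-trivial relation with non-negative coefficients. Since $\C[V]^T=\C$, the relation involves a weight of $W^\vee$. Then a non-negative combination of weights of $V^\lambda$ lies in the open chamber. So $V^\lambda$ contains a $T$-stable point, which is absurd. Hence some rational cocharacter is positive on all weights of $U^\lambda$, and we let $\nu$ be its average over the Weyl group of $L$. The invariant function $w$ is therefore equal to $w(0)=0$ on $U^\lambda$. Every point of $U^{\lambda\ge0}$ has a limit in $U^\lambda$, so $w$ vanishes there too.
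\end{proof}

The same averaging gives a central cocharacter of $G$ that is positive on $V$, and hence one of $\Gamma$ that is positive on $U$. By the graded Nakayama lemma, every finitely generated projective equivariant $R$-module is free. After removing contractible pieces, every object of $\cD$ therefore has a \newterm{minimal model} $E=R\otimes E_0$, whose differential vanishes at the origin.

For a free factorization $E$, the fiber $E|_0$ is a complex of representations. The functor $E\mapsto H^*(E|_0)$ is cohomological on $\cD$, and it takes a minimal model to $E_0$. We let $\wt(E)$ be the finite set of dominant $\chi$ such that $\Sigma^\chi$ occurs in $H^*(E|_0)$.

\begin{lemma}\label{lem: spectral}
Let $M$ be a bounded complex of finitely generated $\Gamma$-equivariant $R/(w)$-modules and let $E=R\otimes E_0$ be a free factorization. There are convergent spectral sequences
\begin{enumerate}
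\item $\op{Tor}^R_*(M,\C)\Rightarrow H^*([M]|_0)$, consisting of representations of $G$;
\item $\Hom_G(E_0,H^*(M))\Rightarrow\Hom^*(E,[M])$;
\item $(E_0\otimes\op{Ext}_R^*(M,R))^G\Rightarrow\Hom^*([M],E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=\sum p_if_i$. Let $Q=R\otimes\bigwedge U^\vee$ be the Koszul factorization of $-w$. Its differential is the Koszul differential of the origin minus the wedge product with $\sum f_i\,dp_i$. Since $Q$ is free, $F\mapsto H^*(F\otimes Q)$ is well defined on $\cD$. For free $F$ it equals $H^*(F|_0)$, as one sees by taking Koszul cohomology first. For $F=[M]$, take cohomology first with respect to the sum of the differential of $M$ and the Koszul differential. This gives (1).

Since $wM=0$, the differential of $E$ squares to zero on $\Hom_R(E,M)^G$, and this double complex gives (2). For (3), use the double complex $\Hom_R(M,E\otimes I)^G$, where $I$ is a finite equivariant injective resolution of $R$. All the filtrations are finite in each total degree.
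\end{proof}

We now fix a character $\tau\ne0$ of $G$ and construct the exceptional objects. Write $x^\perp$ for the component of $x\in\widehat T_\R$ orthogonal to $\tau$, and put
\[
q(x):=|x^\perp|^2+\langle x,\tau\rangle,\qquad \lambda_x:=-2x^\perp-\tau,\qquad \Delta:=\sum_{i=1}^n[0,1]\beta_i .
\]
Both $q$ and $\Delta$ are Weyl-invariant. For all $x$ and $y$ we have
\begin{equation}\label{eq: taylor}
\langle\lambda_x,\tau\rangle<0,\qquad q(y)=q(x)-\langle\lambda_x,y-x\rangle+|(y-x)^\perp|^2 .
\end{equation}
For $\mu\in\widehat T_\R$, let $\Phi(\mu)$ be the minimum of $q$ on the polytope $\mu-\Delta$. The function $\Phi$ is Weyl-invariant.

\begin{lemma}\label{lem: convex}
The minimum $\Phi(\mu)$ is attained at a unique point $x=x(\mu)$. Put $\lambda=\lambda_x$.
\begin{enumerate}
\item For all $\mu'$ we have $\langle\lambda,\mu-\mu'\rangle\le\Phi(\mu')-\Phi(\mu)$. If both sides vanish, then $x(\mu')=x(\mu)$.
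\item If $I$ is a non-empty set of indices with $\langle\lambda,\beta_i\rangle<0$ for all $i\in I$, then $\Phi(\mu-\sum_{i\in I}\beta_i)<\Phi(\mu)$.
\item There is a finite set of rational affine maps such that, for every $\mu$, one of them sends $\mu$ to $x(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq: taylor}, a point $x\in\mu-\Delta$ is a minimizer if and only if $z:=\mu-x$ minimizes $\langle\lambda_x,-\rangle$ on $\Delta$. Let $x$ and $x'$ be minimizers for $\mu$ and $\mu'$, and put $z'=\mu'-x'$. Then
\[
\Phi(\mu')-\Phi(\mu)=\langle\lambda_x,\mu-\mu'\rangle+\langle\lambda_x,z'-z\rangle+|(x'-x)^\perp|^2,
\]
and the last two terms are non-negative. This gives the inequality in (1). If both of its sides vanish, then $x'^\perp=x^\perp$ and $q(x')=q(x)$, so $x'=x$. The case $\mu'=\mu$ gives uniqueness.

For (2), write $z=\sum t_i\beta_i$ with $t_i\in[0,1]$. Since $z$ minimizes $\lambda$, we have $t_i=1$ for $i\in I$. So $z-\sum_I\beta_i$ lies in $\Delta$, and it does not minimize $\lambda$ there. Thus $x$ lies in $\mu-\sum_I\beta_i-\Delta$ but is not the minimizer of $q$ on that polytope.

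For (3), let $F$ be the face of $\Delta$ containing $z$ in its relative interior. The function $\lambda$ is constant on $F$, so $\tau$ is not parallel to $F$. Hence $q$ is strictly convex on the affine span of $\mu-F$, and $x$ is its unique critical point there. This critical point is a rational affine function of $\mu$ that depends only on $F$.
\end{proof}

\begin{definition}
Let $\chi$ be a dominant weight. Its \newterm{level} is $h(\chi):=\Phi(\chi+\rho)$, and we put $\lambda(\chi):=\lambda_{x(\chi+\rho)}$. A \newterm{block} is a fiber of the map $\chi\mapsto x(\chi+\rho)$.
\end{definition}

Blocks are finite because $\Delta$ is bounded, and $h$ and $\lambda$ are constant on each block. By Lemma~\ref{lem: convex}(3), each $\lambda(\chi)$ is rational and the levels have bounded denominators. In particular, \emph{a bounded interval contains only finitely many levels}. Applying Lemma~\ref{lem: convex}(1) to $\chi+\rho$ and its reflections shows that $\lambda(\chi)$ is antidominant.

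For each block, choose $\nu$ as in Lemma~\ref{lem: ample}(2). We define a total order $\prec$ on dominant weights as follows. Order first by increasing level. Order the blocks of a given level arbitrarily. Inside a block, order by decreasing value of $\langle\nu,-\rangle$, and break ties arbitrarily.

Let $\lambda=\lambda(\chi)$. The subspace $U^{\lambda\ge0}$ is $B$-stable, and the proper map $G\times^BU^{\lambda\ge0}\to U$ has closed image $Y$. By \eqref{eq: taylor}, $Y$ is $\tau$-unstable, and by Lemma~\ref{lem: ample}(2), $w|_Y=0$. The derived pushforward to $Y$ of the line bundle of weight $\chi$ is
\[
M_\chi:=\RInd_B^G\bigl(\C_\chi\otimes\C[U^{\lambda\ge0}]\bigr).
\]
As a complex of $R$-modules, this is a complex of the kind used in \cite{SvdB17}. We regard it as a bounded complex of $\C[Y]$-modules and define
\[
S(\chi):=[M_\chi]\in\cD .
\]
The restriction of $S(\chi)$ to $U_\tau$ is zero.

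\begin{proposition}\label{prop: exceptional}
Let $\chi$ be a dominant weight.
\begin{enumerate}
\item The representation $\Sigma^\chi$ occurs exactly once in $H^*(S(\chi)|_0)$. Every other element of $\wt(S(\chi))$ has level less than $h(\chi)$.
\item If every $\chi'\in\wt(E)$ satisfies $\chi'\preceq\chi$, then $\dim\Hom^*(E,S(\chi))$ is the multiplicity of $\Sigma^\chi$ in $H^*(E|_0)$.
\item The object $S(\chi)$ is exceptional, and $\Hom^*(S(\chi'),S(\chi))=0$ for $\chi'\prec\chi$. Objects from distinct blocks of the same level are orthogonal in both directions.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\lambda=\lambda(\chi)$. By the Koszul resolution of $\C[U^{\lambda\ge0}]$, the complex $M_\chi\otimes_R^{\mathbf L}\C$ is an iterated extension of shifts of
\[
\RInd_B^G\C_{\chi-\sum_{i\in I}\beta_i},
\]
with one term for each subset $I$ of $\{i:\langle\lambda,\beta_i\rangle<0\}$. The empty set contributes $\Sigma^\chi$. By the Borel--Weil--Bott theorem, any other $I$ contributes zero or a shift of $\Sigma^{\chi'}$, where $\chi'+\rho$ is a Weyl translate of $\chi+\rho-\sum_I\beta_i$. In the latter case $h(\chi')<h(\chi)$ by Lemma~\ref{lem: convex}(2). Now (1) follows from Lemma~\ref{lem: spectral}(1), since a constituent of multiplicity one survives in a spectral sequence of representations.

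For (2), let $P\supseteq B$ be the parabolic subgroup whose roots are non-negative on $\lambda$. Let $L$ be its Levi factor and $\mathfrak u$ the Lie algebra of its unipotent radical. Write $\Sigma_L^\chi$ for the irreducible representation of $L$ with highest weight $\chi$. The subspace $U^{\lambda\ge0}$ is $P$-stable. By induction in stages and Frobenius reciprocity, $\Hom_G(\Sigma^{\chi'},H^*(M_\chi))$ is the cohomology of the Chevalley--Eilenberg complex
\begin{equation}\label{eq: CE}
\Bigl(\textstyle\bigwedge\mathfrak u^\vee\otimes(\Sigma^{\chi'})^\vee\otimes\Sigma_L^\chi\otimes\C[U^{\lambda\ge0}]\Bigr)^L .
\end{equation}
Since $\lambda$ is antidominant, the lowest $\lambda$-weight space of $\Sigma^{\chi'}$ is $\Sigma_L^{\chi'}$. So all $\lambda$-weights inside the bracket are at most $\langle\lambda,\chi-\chi'\rangle$.

Suppose $\chi'\preceq\chi$. By Lemma~\ref{lem: convex}(1), we have $\langle\lambda,\chi-\chi'\rangle\le0$, with equality only if $\chi'$ is in the block of $\chi$. If the inequality is strict, then \eqref{eq: CE} is zero. If it is an equality, then \eqref{eq: CE} reduces to
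\[
\Hom_L\bigl(\Sigma_L^{\chi'},\Sigma_L^\chi\otimes\C[U^\lambda]\bigr)
\]
in degree zero. Here $\langle\nu,\chi'\rangle\ge\langle\nu,\chi\rangle$, while non-constant monomials on $U^\lambda$ have negative $\nu$-weight. So this space is $\C$ if $\chi'=\chi$ and zero otherwise. We conclude that the only constituent $\Sigma^{\chi'}$ of $H^*(M_\chi)$ with $\chi'\preceq\chi$ is a single copy of $\Sigma^\chi$. It is the part of $H^0(M_\chi)$ of polynomial degree zero.

Now take $E$ minimal. The spectral sequence of Lemma~\ref{lem: spectral}(2) starts with $\Hom_G(E_0,\Sigma^\chi)$, which lies in a single row. Its first differential is composition with the differential of $E$. This raises the polynomial degree, so it is zero. This proves (2).

The first two claims in (3) follow from (1) and (2). The last one holds because the order of the blocks of a given level was arbitrary.
\end{proof}

The shape of $q$ enters again through the next two finiteness statements.

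\begin{lemma}\label{lem: finite}
Fix $c\in\R$.
\begin{enumerate}
\item For $E\in\cD$, only finitely many $\chi$ with $h(\chi)\le c$ satisfy $\Hom^*(S(\chi),E)\neq0$.
\item Let $N$ be a finitely generated $G$-equivariant $R$-module supported on the $\tau$-unstable locus. Only finitely many $\Sigma^\chi$ with $h(\chi)\le c$ occur in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|x_j|\to\infty$ and $q(x_j)\le c$, then $x_j/|x_j|\to-\tau/|\tau|$. Since $\Delta$ is bounded, the same holds for any sequence of distinct dominant weights of level at most $c$. It is therefore enough to place the weights in question within bounded distance of finitely many closed cones that do not contain $-\tau$.

For (1), take $E$ free and put $\lambda=\lambda(\chi)$. By Grothendieck duality, $\op{RHom}_R(M_\chi,R)$ is a shift of
\[
\RInd_B^G\bigl(\C_{\kappa-\chi}\otimes\C[U^{\lambda\ge0}]\bigr),\qquad \kappa=-2\rho+\sum_{\langle\lambda,\beta_i\rangle<0}\beta_i .
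\]
Let $\mathfrak n$ be the nilradical of the Lie algebra of $B$. If $\Hom^*(S(\chi),E)\ne0$, then Lemma~\ref{lem: spectral}(3) shows that $0$ is a weight of $\bigwedge\mathfrak n^\vee\otimes E_0\otimes\C_{\kappa-\chi}\otimes\C[U^{\lambda\ge0}]$. Hence the distance from $\chi$ to $\Cone(-\beta_i:\langle\lambda,\beta_i\rangle\ge0)$ is bounded in terms of $E$. There are finitely many such cones. None contains $-\tau$, because $\langle\lambda,-\tau\rangle>0$.

For (2), filter $N$. Since $G$ is connected, we may assume that $N$ is a $\C[Y]$-module, where $Y$ is an irreducible $G$-stable closed subvariety of the unstable locus. The highest weight vectors in $\C[Y]$ span a finitely generated domain, and those in $N$ span a finitely generated module over it. This is \cite[Theorem 9.4]{Grosshans}, applied to the square-zero extension $\C[Y]\oplus N$. So the highest weights of $N$ are within bounded distance of the rational polyhedral cone spanned by the monoid of highest weights of $\C[Y]$. If this cone contained $-\tau$, then $\C[Y]$ would contain a semi-invariant of weight $-m\tau$ with $m>0$. It would lift to $U$ by reductivity, and $Y$ would meet $U_\tau$.
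\end{proof}

Let $\cS$ be the triangulated subcategory generated by all the $S(\chi)$. Let $\cS_{>c}$ and $\cS_{\le c}$ be generated by those with $h(\chi)>c$ and $h(\chi)\le c$, respectively.

\begin{theorem}\label{thm: reductive}
Let $(V,W,\theta)$ be an ample triple for a connected reductive group, let $f:V\to W$ be any equivariant polynomial map, and let $\tau\ne0$. There is a semiorthogonal decomposition
\[
\cD=\langle\cS_{>0},\cG,\cS_{\le0}\rangle
\]
such that restriction $\cG\to\cD_\tau$ is an equivalence. The objects $S(\chi)$, listed in decreasing order, form a full exceptional collection in the kernel of $\cD\to\cD_\tau$.
\end{theorem}

\begin{proof}
Let $\cC_{\le c}$ be the triangulated subcategory of objects $E$ such that all elements of $\wt(E)$ have level at most $c$. By Proposition~\ref{prop: exceptional}, it contains $\cS_{\le c}$ and $\Hom^*(\cC_{\le c},\cS_{>c})=0$. Put $\cG:=\cC_{\le0}\cap(\cS_{\le0})^\perp$.

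\emph{Step 1: $\cD=\langle\cS_{>c},\cC_{\le c}\rangle$ for every $c$.} Let $E\notin\cC_{\le c}$ and let $\chi$ be the largest element of $\wt(E)$. Form the triangle
\[
E'\to E\to\Hom^*(E,S(\chi))^\vee\otimes S(\chi).
\]
Then $\wt(E')\subseteq\wt(E)\cup\wt(S(\chi))$ and $\Hom^*(E',S(\chi))=0$. By Proposition~\ref{prop: exceptional}(2), $\chi\notin\wt(E')$. So we have removed $\chi$ and added only weights of lower level. Finitely many such steps lower the top level. There are finitely many levels between $c$ and $h(\chi)$, so we eventually reach $\cC_{\le c}$.

\emph{Step 2: $\cC_{\le0}=\langle\cG,\cS_{\le0}\rangle$.} Let $E\in\cC_{\le0}$ with $E\notin\cG$. By Lemma~\ref{lem: finite}(1), there are finitely many $\chi$ of level at most $0$ with $\Hom^*(S(\chi),E)\ne0$. Let $c$ be the least of their levels. Those of level $c$ lie in finitely many blocks. Each block is finite, so these blocks give a finite exceptional collection. For every $F\in\cD$ and every $\chi$, the space $\Hom^*(S(\chi),F)$ is finite-dimensional. Indeed, by the proof of Lemma~\ref{lem: finite}(1) it suffices to check that $\C[U^{\lambda\ge0}]$ has finite-dimensional weight spaces, and this holds because $m\lambda+\nu$ is positive on $U^{\lambda\ge0}$ for $m\gg0$. So we can form the left mutation $E'\in\cC_{\le0}$ of $E$ through this finite collection.

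By construction, $\Hom^*(S(\chi'),E')=0$ for $\chi'$ in the chosen blocks. If $\chi'$ is any other weight of level at most $c$, then $S(\chi')$ has no maps to $E$, and by Proposition~\ref{prop: exceptional}(3) it has none to the chosen blocks. So it has none to $E'$. Thus replacing $E$ by $E'$ raises $c$, and after finitely many steps we reach $\cG$.

\emph{Step 3: Koszul complexes lie in $\cS$.} Choose $\Gamma$-semi-invariants $\phi_1,\dots,\phi_l$ whose common zero set is the $\tau$-unstable locus. Let $\Kos_m$ be the equivariant Koszul complex of $\phi_1^m,\dots,\phi_l^m$, placed in degrees $0,\dots,l$. We claim that $F\otimes\Kos_m\in\cS$ for every free factorization $F$.

The module $N=F\otimes H^*(\Kos_m)$ is supported on the unstable locus. By Lemma~\ref{lem: finite}(2), there is a $c$ such that $N$ has no constituent of level at most $c$. For minimal $E$, there is a spectral sequence
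\[
\Hom_G(E_0,N)\Rightarrow\Hom^*(E,F\otimes\Kos_m).
\]
Hence $F\otimes\Kos_m\in(\cC_{\le c})^\perp$, and this is $\cS_{>c}$ by Step 1.

\emph{Step 4: $\cG\to\cD_\tau$ is an equivalence.} The colimit of the $\Kos_m$ is the augmented \v{C}ech complex of $U_\tau$. So for free $E$ and $F$ there is a long exact sequence
\begin{equation}\label{eq: local}
\cdots\to\varinjlim_m\Hom^i(E,F\otimes\Kos_m)\to\Hom^i(E,F)\to\Hom^i_{\cD_\tau}(E,F)\to\cdots .
\end{equation}
Let $E,F\in\cG$, and consider a map $E\to F\otimes\Kos_m[i]$. By Step 3, its target lies in $\cS=\langle\cS_{>0},\cS_{\le0}\rangle$. Since $\Hom^*(E,\cS_{>0})=0$, the map factors through some $A\in\cS_{\le0}$. We have $\Hom^*(A,F)=0$, and $A$ restricts to zero. So \eqref{eq: local} for the pair $(A,F)$ shows that our map vanishes in the colimit. Thus the colimit term of \eqref{eq: local} is zero for the pair $(E,F)$, and restriction is fully faithful on $\cG$.

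Every coherent factorization on $U_\tau$ extends to $U$, since its pushforward is the union of its coherent subfactorizations. By Steps 1 and 2, we can move the extension into $\cG$ without changing its restriction. So restriction is also essentially surjective. Finally, an object restricts to zero exactly when its component in $\cG$ is zero. Hence the kernel is $\cS$.
\end{proof}

\begin{corollary}\label{cor: three}
Suppose in addition that $f$ is a regular section over $V_\theta$, with zero locus $Z$. For any choice of Kuznetsov and anti-Kuznetsov category there are decompositions
\[
\cD=\langle \cE_1,\dbcoh{Z},\cE_2\rangle=\langle \cE_3,\cK,\cE_4\rangle=\langle \cE_5,-\cK,\cE_6\rangle
\]
in which every $\cE_i$ has a countable full exceptional collection. For every $\tau$ and every $i\ne0$, we have $\op{HH}_i(\cD_\tau)\cong\op{HH}_i(\dbcoh{Z})$.
\end{corollary}

\begin{proof}
We have $\cD_\theta\cong\dbcoh{Z}$ by Lemma~\ref{lem: ample}(1) and Theorem~\ref{thm: ISH}. Apply Theorem~\ref{thm: reductive} to $\theta$, $\theta_{K+\epsilon}$ and $\theta_{-K-\epsilon}$. Hochschild homology of dg categories is additive in semiorthogonal decompositions and commutes with filtered unions. So an exceptional collection contributes only in degree zero, and restriction gives $\op{HH}_i(\cD)\cong\op{HH}_i(\cD_\tau)$ for $i\neq0$.
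\end{proof}

We now show that \eqref{eq: kuz} itself does not extend to non-abelian groups.

\begin{proposition}\label{prop: failure}
Let $G=\op{GL}_k$ with $2\le k\le n-2$, let $V=\Hom(\C^n,\C^k)$, and let $W=\bigoplus_{i=1}^r\det^{\otimes d_i}$ with $r\ge1$ and all $d_i\ge1$. Let $Z\subseteq\op{Gr}(k,n)$ be the complete intersection cut out by a regular section $f$. If $\sum d_i<n$, then $\cK$ has no classical generator and is not a semiorthogonal component of $\dbcoh{Z}$. If $\sum d_i=n$, the two Kuznetsov chambers give inequivalent categories.
\end{proposition}

\begin{proof}
We have $\theta_K=(\sum d_i-n)\det$, and the semistable locus of $\tau=-\det$ is $V\times(W^\vee\setminus0)$. Fix a point $u=(0,p)$ in it. The group $\op{SL}_k$ fixes $u$, and $w(u)=0$. So the derived fiber at $u$ gives a cohomological functor from $\cD_\tau$ to finite-dimensional $\Z/2$-graded representations of $\op{SL}_k$. If $\cD_\tau$ had a classical generator, only finitely many irreducible representations would occur in the values of this functor.

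Consider the Koszul factorization $R\otimes\bigwedge V^\vee$ defined by the Euler field of $V$ and the one-form $\sum p_i\,df_i/(kd_i)$. Each $f_i$ has degree $kd_i\ge2$, so the differential vanishes at $u$. After we tensor with $\Sigma^\chi$, the functor takes the value $\bigwedge V^\vee\otimes\Sigma^\chi$. Hence every irreducible representation occurs, and $\cD_\tau$ has no classical generator.

On the other hand, $\dbcoh{Z}$ has a classical generator \cite[Theorem 7.38]{Rouquier}, and so does each of its semiorthogonal components. Both claims follow.
\end{proof}

\begin{remark}
Gluing finitely many exceptional objects to $\dbcoh{Z}$ gives a category with a classical generator. So in this example Corollary~\ref{cor: three} cannot hold with finite collections, even if $\cD$ is replaced by another category. That such a phase is too large is familiar from the Pfaffian--Grassmannian correspondence, where one passes to a subcategory \cite{ADS}.
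\end{remark}

\section{Kuznetsov Categories for nef complete intersections in toric varieties}\label{sec: toric}

In this section $G$ is abelian and possibly disconnected. For the sake of induction, we first allow any representation $U$ of $\Gamma=G\times\gm$ and any $G$-invariant superpotential $w$ of weight one for $\gm$. As before, $\beta_1,\dots,\beta_n\in\widehat G$ are the weights of $U$. A character is \newterm{generic} if it lies in no proper subspace of $\widehat G_\R$ spanned by weights.

\begin{definition}\label{def: vol}
For generic $\tau$, put
\[
\vol(\tau):=\sum_I\bigl[\widehat G:\textstyle\sum_{i\in I}\Z\beta_i\bigr].
\]
The sum runs over the sets $I\subseteq\{1,\dots,n\}$ such that $(\beta_i)_{i\in I}$ is a basis of $\widehat G_\R$ whose cone contains $\tau$.
\end{definition}

Let $\lambda$ be a primitive cocharacter such that $\lambda^\perp$ is spanned by weights. Let $\tau_0\in\lambda^\perp$ lie in no other proper subspace spanned by weights. Take $\tau_\pm$ close to $\tau_0$ with $\pm\langle\lambda,\tau_\pm\rangle>0$, and choose the sign of $\lambda$ so that $k:=\langle\lambda,\theta_K\rangle\ge0$. The \newterm{center} of this wall-crossing is $[(U^\lambda)_{\tau_0}/(G/\lambda)]$. A non-empty center is proper if and only if $\C[U^\lambda]^G=\C$. We write $\vol^\lambda$ for the function of Definition~\ref{def: vol} attached to the action of $G/\lambda$ on $U^\lambda$.

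\begin{theorem}[{\cite[Theorem 3.5.2]{VGIT}; see also \cite[Theorem 2.9]{FKK}}]\label{thm: BFK}
There is a semiorthogonal decomposition $\cD_{\tau_-}=\langle\cW_1,\dots,\cW_k,\cD_{\tau_+}\rangle$, where $\cW_j\cong\dabs((U^\lambda)_{\tau_0},\Gamma/\lambda,w|_{U^\lambda})$ for all $j$.
\end{theorem}

The second part of the next lemma is Kawamata's theorem, proved as in \cite{VGIT}. We repeat the argument to record the length and to allow a non-trivial action of $\gm$.

\begin{lemma}\label{lem: count}
\begin{enumerate}
\item We have $\vol(\tau_-)-\vol(\tau_+)=k\vol^\lambda(\tau_0)$.
\item If $\C[U]^G=\C$ and $\tau$ is generic, then $\cD_\tau$ has a full exceptional collection of length $\vol(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set that contributes on only one side of the wall has the form $I'\cup\{j\}$, where $I'$ contributes to $\vol^\lambda(\tau_0)$ and $\langle\lambda,\beta_j\rangle\ne0$. It contributes on the side given by the sign of $\langle\lambda,\beta_j\rangle$. Its index is $|\langle\lambda,\beta_j\rangle|$ times that of $I'$. Since $k=-\sum_j\langle\lambda,\beta_j\rangle$, we get (1).

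For (2), note that $w=0$, and use induction on $\dim G$. If $G$ is finite, then $U=0$ and the characters of $G$ form the collection. If $\dim G>0$ and $U=0$, then $U_\tau$ is empty and $\vol(\tau)=0$. Otherwise some cocharacter is positive on all weights, and hence negative on $\theta_K$. So $\tau+a\theta_K$ has empty semistable locus and volume zero for $a\gg0$. After a small perturbation of $\tau$, the ray $\tau+\R_{\ge0}\theta_K$ makes only wall-crossings of the above kind. At each of them $\C[U^\lambda]^G=\C$. Now apply Theorem~\ref{thm: BFK}, the induction hypothesis and (1).
\end{proof}

The walls through $\pm\theta_K$ have $k=0$. Hence $\pm\cK$, $\vol(\theta_{K+\epsilon})$ and $\vol(\theta_{-K-\epsilon})$ do not depend on the choice of perturbation; compare \cite[Corollary 2.10]{FKK}.

Now let $X=[V_\theta/G]$ be a smooth projective toric Deligne--Mumford stack in its Cox presentation. The weights of $V$ are the classes $D_\rho$ of the toric divisors. For $v\in V$, put $C_v:=\Cone(D_\rho:v_\rho\neq0)$. Every ample class has semistable locus $V_\theta$, and the nef cone is $\bigcap_{v\in V_\theta}C_v$ \cite[Chapter 15]{CLS}.

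Let $W$ be the sum of the characters given by nef divisors $D_1,\dots,D_r$, and form the GLSM of Section~\ref{sec: phases}. The sum of an ample and a nef class is ample, so $U_\theta=V_\theta\times W^\vee$. The canonical character is $K=K_X+\sum D_i$. If $X$ is a variety, then $\vol(\theta)$ is the number of its torus-fixed points.

\begin{proposition}\label{prop: criterion}
Let $H$ be $K$ or $-K$, and let $\theta$ be a general ample class. The following are equivalent.
\begin{enumerate}
\item Every $D_i$ is positive on every curve $C\subseteq X$ with $H\cdot C<0$.
\item For every $i$, the class $H+mD_i$ is nef for $m\gg0$.
\item Every wall-crossing on the ray $\theta+\R_{\ge0}H$ has a proper center.
\end{enumerate}
\end{proposition}

\begin{proof}
The Mori cone is spanned by finitely many curves and the $D_i$ are nef, so (1) and (2) are equivalent.

Assume (2), and suppose that the center at $\theta+aH\in\lambda^\perp$ is non-empty and not proper. There is a non-constant invariant monomial on $U^\lambda$. So some $D=\sum b_iD_i$ with $b_i\ge0$ lies in the cone spanned by the weights of $V^\lambda$. Not all $b_i$ vanish, because $\C[V]^G=\C$. Since the center is non-empty, the same cone contains $\theta+aH+\sum c_iD_i$ for some $c_i\ge0$. It therefore contains
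\[
\theta+\textstyle\sum c_iD_i+(aH+mD)
\]
for all $m\ge0$. By (2), this class is ample for $m\gg0$. Then $V^\lambda$ meets $V_\theta$, which is impossible since $X$ has finite stabilizers. This proves (3).

Assume (3). Fix $i$ and $v\in V_\theta$. Since $D_i\in C_v$, the cone spanned by $C_v$ and the weight $-D_i$ is $C_v+\R D_i$. Suppose that the ray leaves this cone, through a facet spanning $\lambda^\perp$. The center of this wall-crossing is non-empty. The facet contains $\pm D_i$, and $\lambda$ does not change sign on $C_v$. So $D_i$ is a non-negative combination of weights of $V^\lambda$. This gives a non-constant invariant monomial on $U^\lambda$, contrary to (3). Hence the ray stays in the closed cone $C_v+\R D_i$, and so $H$ lies in it. Thus $H+mD_i\in C_v$ for $m\gg0$. There are finitely many cones $C_v$, so (2) follows.
\end{proof}

\begin{theorem}\label{thm: toric}
Let $Z\subseteq X$ be a complete intersection of nef divisors $D_1,\dots,D_r$.
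\begin{enumerate}
\item If every $D_i$ is positive on every curve $C\subseteq X$ with $K\cdot C<0$, then
\[
\dbcoh{Z}=\langle\cK,E_1,\dots,E_t\rangle,\qquad t=\vol(\theta)-\vol(\theta_{K+\epsilon}).
\]
\item If every $D_i$ is positive on every curve $C\subseteq X$ with $K\cdot C>0$, then
\[
-\cK=\langle\dbcoh{Z},E_1,\dots,E_s\rangle,\qquad s=\vol(\theta_{-K-\epsilon})-\vol(\theta).
\]
\end{enumerate}
In both cases the $E_j$ are exceptional objects.
\end{theorem}

\begin{proof}
For (1), follow the ray $\theta+\R_{\ge0}K$ from a general ample class. The first phase is $\dbcoh{Z}$, by Theorem~\ref{thm: ISH}, and the last is $\cK$. Each wall is crossed from $\tau_-$ to $\tau_+$, and its center is proper by Proposition~\ref{prop: criterion}. By Theorem~\ref{thm: BFK} and Lemma~\ref{lem: count}, the crossing removes $\vol(\tau_-)-\vol(\tau_+)$ exceptional objects. These numbers sum to $t$.

This places the exceptional objects to the left of $\cK$. The dual of locally free factorizations is an anti-equivalence between the phases of $w$ and of $-w$. Applying it to the decomposition for $-w$ gives the stated order.

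For (2), follow the ray $\theta-\R_{\ge0}K$. Each wall is now crossed from $\tau_+$ to $\tau_-$, and the same argument applies.
\end{proof}

\begin{remark}
For ample $D_i$, these rays are the paths used in \cite{FKK}. The formulas show that the lengths obtained there do not depend on any choice.
\end{remark}

\begin{remark}
The proof works for any $f$, regular or not, with $\cD_\theta$ in place of $\dbcoh{Z}$. In that form the hypotheses are necessary for the complement produced by wall-crossing to be exceptional. Indeed, suppose one of them fails, and take $f=0$. By Proposition~\ref{prop: criterion}, every general ray in the corresponding direction meets a non-empty center carrying a non-constant invariant monomial. This monomial acts as a natural transformation $\op{id}\to[2m]$ with $m>0$, compatibly with the functors of Theorem~\ref{thm: BFK}. It is nilpotent on every object generated by exceptional objects, but not on the structure sheaf of that center.
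\end{remark}

\begin{example}
Let $X\to X_0$ be a crepant toric resolution of a projective toric variety, and let the $D_i$ be pulled back from ample divisors on $X_0$. A curve with $D_i\cdot C=0$ is contracted, so $K\cdot C=0$. Both parts of Theorem~\ref{thm: toric} apply, although no $D_i$ is ample if some curve is contracted.

For instance, the resolution of $\PP(1,1,2,2,2)$ has weights $(1,0)$ three times, $(0,1)$ twice, and $(1,-2)$. For a hypersurface of class $(d,0)$ with $1\le d\le 3$, we find $\vol(\theta)=8$ and $\vol(\theta_{K+\epsilon})=2d$. Hence $t=8-2d$.
\end{example}

\begin{example}
Let $Z\subseteq\PP^{m-1}\times\PP^{n-1}$ be a hypersurface of bidegree $(a,b)$ with $0<a<m$ and $0<b<n$. Then $t=mn-\min(mb,na)$. For the flag threefold in $\PP^2\times\PP^2$, this gives $t=6$.
\end{example}

\begin{example}
It is not enough that the divisors be big and nef, even for a smooth hypersurface. Let $X$ be the blow-up of $\PP^5$ along a plane, and let $Z$ be the preimage of a general hypersurface $Y$ of degree $d\ge7$. Then $Z$ is the blow-up of $Y$ along a smooth plane curve of degree $d$. The class $K$ lies in the chamber of $\PP^5$, so $\cK\cong\dbcoh{Y}$. We have $\op{HH}_1(Y)=0$ and $\op{HH}_1(Z)\ne0$. Hence there is no decomposition of the form \eqref{eq: kuz}.
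\end{example}

\end{document}
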